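\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,bm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bc}{\bm c}
\newcommand{\bg}{\bm g}
\newcommand{\bq}{\bm q}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
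\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Beyond the Leading Coefficient: Exactly Optimal AWGN Spherical
Codes at High SNR in the Orthoplex-Bound Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zlatanov showed that the least maximum-likelihood (ML) error probability of
an \((M,n)\) spherical code at signal-to-noise ratio (SNR) \(\gamma\) equals
\(B_\gamma^{\ast}(K^{\ast}_{M,n}+o(1))\), where \(B_\gamma^{\ast}\) is an
explicit Gaussian-tail factor, and conjectured that
\(K^{\ast}_{n+k,n}=4k(k-1)\) for \(3\le k\le n-1\). We prove this
conjecture and then solve the underlying design problem exactly at high SNR.
For every \(2\le k\le n\) and all sufficiently large \(\gamma\), the
ML-optimal codebook with \(n+k\) codewords is unique up to congruence. It
consists of a slightly displaced \(k\)-dimensional cross-polytope and
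\(n-k\) further, mutually equidistant codewords. For \(k=n\) it is the
biorthogonal code. We obtain the optimal error probability with relative
error \(O(\gamma^{-2}\log^4\gamma)\). For arbitrary \((M,n)\), we express
\(K^{\ast}_{M,n}\) as an infimum over a single semialgebraic cone and
improve the remainder \(o(1)\) to a negative power of \(\gamma\). The method
also determines the minimizers of the Riesz \(s\)-energy of \(n+k\) points on
\(\Sph^{n-1}\) for all large \(s\). In particular, the five-point minimizer
on \(\Sph^2\) is then a square pyramid.
\end{abstract}

\begin{IEEEkeywords}
AWGN channels, biorthogonal codes, Gale duality, high-SNR asymptotics,
optimal signal design, Riesz energy, spherical codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{n} asymptotic formula for the least error probability of a
finite signal set leaves two questions open. How accurate is the formula? And
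which signal set actually achieves the least error probability at a given
large signal-to-noise ratio (SNR)? The second question is harder, because
many codebooks share the optimal exponent and the optimal leading coefficient
without being optimal at any SNR.

Let \(\Pe^{\ast}(M,n;\gamma)\) be the least maximum-likelihood (ML) error
probability of \(M\) equal-energy signals in \(\R^n\) under additive white
Gaussian noise (AWGN) at SNR \(\gamma\). Zlatanov \cite{Z} proved that
\begin{equation}
  \Pe^{\ast}(M,n;\gamma)=B_\gamma^{\ast}\bigl(K^{\ast}_{M,n}+o(1)\bigr),
  \label{eq:known}
\end{equation}
where \(B_\gamma^{\ast}\) is determined by the best packing. The same paper
shows that \(K^{\ast}_{M,n}\) can be smaller than the coefficient of every
fixed optimal packing. In the orthoplex-bound range \(M=n+k\),
\(2\le k\le n\), it proves \(K^{\ast}_{n+k,n}\le4k(k-1)\), with equality at
\(k=2\) and \(k=n\), and conjectures equality in between. It gives no rate in
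\eqref{eq:known} for general \((M,n)\), and it does not identify an exact ML
minimizer in the orthoplex-bound range.

We answer both questions throughout this range. For all sufficiently large
\(\gamma\), there is one optimal codebook up to congruence, and it belongs to
an explicit family with at most two parameters. Its error probability is
\begin{equation}
  \Pe^{\ast}(n+k,n;\gamma)
  =4k(k-1)B_\gamma^{\ast}
  \left[1+\frac{4(n-k)(\omega^2+2\omega)-2}{n\gamma}
  +O\!\left(\frac{\log^4\gamma}{\gamma^2}\right)\right],
  \label{eq:main}
\end{equation}
where \(\omega\sim\log\gamma\) is the positive solution of
\(\omega e^{\omega}=n\gamma/(8(k-1))\).

The argument works on three successively finer scales. First, \(n+k\) vectors
in \(\R^n\) satisfy \(k\) independent linear relations. In a suitable basis,
these relations supply weights for a global converse with constant
\(4k(k-1)\). Near equality forces \(k\) almost antipodal pairs. Second, the
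other \(n-k\) codewords push these pairs toward one another. The resulting
cost has order \(\gamma^{-1}\log^2\gamma\), and it is smallest only when
those codewords are asymptotically orthonormal. Third, the error probability
is strictly convex, in suitable coordinates, on the small region that
remains. Its minimizer is therefore unique and has every symmetry of that
region.

\subsection{Contributions}

The first contribution concerns all \((M,n)\) whose best packing has distinct
codewords. The others concern \(M=n+k\), \(2\le k\le n\).
\begin{enumerate}
\item \emph{Power-law remainder.}
The remainder in \eqref{eq:known} is \(O(\gamma^{-\alpha})\) for some
\(\alpha>0\), and \(K^{\ast}_{M,n}\) is the infimum of a sum of exponentials
over one semialgebraic cone (Theorem~\ref{thm:cone}).

\item \emph{Optimal leading coefficient.}
We prove an energy inequality that holds for every codebook at every SNR and
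has no explicit dependence on the dimension (Theorem~\ref{thm:converse}). It
yields \(K^{\ast}_{n+k,n}=4k(k-1)\), which is \cite[Conj.~1]{Z}.

\item \emph{Exactly optimal codebooks.}
We determine the minimizer of the exact ML error at all sufficiently high
SNRs, prove its uniqueness, and establish \eqref{eq:main}
(Theorem~\ref{thm:ml}).

\item \emph{Riesz energy.}
The same description holds for Riesz \(s\)-energy minimizers at all
sufficiently large \(s\) (Corollary~\ref{cor:riesz}).
\end{enumerate}
The thresholds on \(\gamma\) and \(s\) come from compactness arguments and
are not explicit.

\subsection{Relation to Existing Theory}

The closest work is \cite{Z}. From it we take the formulation, the reduction
to a Gaussian soft-packing energy, and the displaced cross-polytope
construction, to which we add one parameter. Its converse for \(k=2\) uses a
Radon partition, that is, a single affine relation. Ours uses \(k\) linear
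relations simultaneously.

For \(M\le n+1\), the regular simplex is optimal at every SNR \cite{Mulgund};
see \cite{SYXI} for the equality cases and \cite{JLTW} for a geometric
strengthening. Much less is known for larger \(M\). Weber \cite{Weber} studied
orthogonal unions of regular simplices in our range. The octahedron in
\(\R^3\) is optimal at every SNR by a theorem of Fejes T\'oth, as observed in
\cite{LS}. In every dimension, the biorthogonal code is optimal among
\emph{antipodal} codebooks \cite[Sec.~3]{BKT}, and it minimizes all completely
monotonic pair energies \cite{CK}. The ML error is not a pair energy, and we
know of no earlier proof that the biorthogonal code is an exact global
minimizer at high SNR in all dimensions.

For five points on \(\Sph^2\), the computations in \cite{MKS} suggest that a
square pyramid minimizes the Riesz \(s\)-energy for all \(s>15.048\ldots\).
Schwartz \cite{Schwartz} proved this on a short interval above the
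transition. Bondarenko, Hardin, and Saff \cite{BHS} found the limit of the
minimizers and the leading constant as \(s\to\infty\).
Corollary~\ref{cor:riesz} identifies the minimizers themselves for large
\(s\).

Several tools are borrowed. The normalization in Lemma~\ref{lem:lewis} is due
to Lewis \cite{Lewis}. Bukh and Cox \cite{BC} used isotropic measures in the
dual dimension \(k\) to bound the largest absolute correlation of \(n+k\)
unit vectors, and Glazyrin \cite{Glazyrin} developed that method in terms of
Gale duality. One step of our localization is a local stability estimate for
the cross-polytope; global estimates of this type appear in \cite{BBGK}.
Localization followed by convexity is an established strategy in energy
minimization, used with computer assistance in \cite{Schwartz,KLT}. Here the
optimal packings are not isolated when \(k<n\), and the region of convexity
moves and shrinks as the SNR grows.

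\subsection{Organization}

Section~\ref{sec:model} fixes the model and a class of objectives containing
the ML error. Section~\ref{sec:cone} treats general \((M,n)\).
Section~\ref{sec:coefficient} gives the converse and the structure of
near-minimizers. Section~\ref{sec:exact} determines the optimal codebooks,
and Section~\ref{sec:conclusion} lists what remains open. Longer proofs are
collected in the appendices.

\section{Signal Model and High-SNR Objectives}
\label{sec:model}

We follow the notation of \cite{Z}. Implied constants, and the positive
constants \(c\) and \(C\), may depend on \((M,n)\) but not on the SNR.

\subsection{Exact Error Probability and Soft-Packing Energy}

A codebook is a tuple \(\cC=(\bc_1,\ldots,\bc_M)\) in
\(\cM=(\Sph^{n-1})^M\), with \(M\ge2\). Two codebooks are \emph{congruent} if
they differ by an orthogonal map and a relabeling. A uniformly chosen
codeword is scaled by \(\sqrt{n\gamma}\) and observed in standard Gaussian
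noise with density \(\varphi\). The ML error probability and its minimum are
\begin{equation}
  \Pe(\cC;\gamma)=1-\frac1M\int_{\R^n}\max_m
  \varphi(\by-\sqrt{n\gamma}\,\bc_m)\dd\by,
  \qquad
  \Pe^{\ast}(M,n;\gamma)=\min_{\cC\in\cM}\Pe(\cC;\gamma).
  \label{eq:Pe}
\end{equation}
Write \(\rho_{m\ell}=\bc_m^\T\bc_\ell\),
\(\rho_{\max}(\cC)=\max_{m\ne\ell}\rho_{m\ell}\), and
\(\rho^{\ast}=\min_{\cC}\rho_{\max}(\cC)\). We assume \(\rho^{\ast}<1\). Sums
over \(m\ne\ell\) run over ordered pairs. Set
\begin{equation*}
  B_\gamma^{\ast}
  =\frac{e^{-n\gamma(1-\rho^{\ast})/4}}{M\sqrt{\pi n\gamma(1-\rho^{\ast})}},
  \qquad
  V_\gamma(M,n)=\min_{\cC\in\cM}\sum_{m\ne\ell}
  e^{n\gamma(\rho_{m\ell}-\rho^{\ast})/4}.
\end{equation*}
By \cite[Cor.~2 and Thm.~2]{Z},
\begin{equation}
  \frac{\Pe^{\ast}(M,n;\gamma)}{B_\gamma^{\ast}}=V_\gamma(M,n)+O(\gamma^{-1}),
  \qquad
  V_\gamma(M,n)\longrightarrow K^{\ast}_{M,n}.
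  \label{eq:transfer}
\end{equation}

Except in Section~\ref{sec:cone} and Appendix~\ref{app:cone}, we take
\(M=n+k\) with \(2\le k\le n\). Then \(\rho^{\ast}=0\) \cite{Rankin}. For
\(t>0\), put
\begin{equation*}
  d=n-k,\qquad \kappa=4k(k-1),\qquad L=\log t,\qquad
  E_t(\cC)=\sum_{m\ne\ell}e^{t\rho_{m\ell}}.
\end{equation*}
Thus \(V_\gamma(n+k,n)\) is the minimum of \(E_t\) at \(t=n\gamma/4\).

\subsection{Admissible Objectives}

A comparison of values such as \eqref{eq:transfer} cannot identify an exact
minimizer. We also need to control derivatives. Consider a family of lower
semicontinuous, congruence-invariant functions \(F_t:\cM\to(0,\infty]\),
along which a parameter \(t\) tends to infinity. We call it \emph{admissible}
if the following hold for large \(t\).
\begin{enumerate}
\item[(A1)] \(F_t(\cC)\ge e^{t\rho_{\max}(\cC)}\) for all \(\cC\in\cM\).
\item[(A2)] If \(\rho_{\max}(\cC)<1/10\), then
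\(F_t(\cC)=\sum_{m\ne\ell}f_t(\rho_{m\ell})+R_t(\cC)\). Here
\(f_t=e^{\Lambda_t}\), where \(\Lambda_t\in C^2([-1,1/2])\) satisfies
\[
  \Lambda_t(0)=0,\qquad \Lambda_t'(0)=t,\qquad
  \Lambda_t'\ge t/2,\qquad 0\le\Lambda_t''\le4t.
\]
\item[(A3)] The remainder \(R_t\) extends to a \(C^1\) function on
\[
  \cD=\{\cC\in(\R^n)^M:\|\bc_m-\bc_\ell\|^2>9/5\text{ for all }m\ne\ell\}.
\]
On \(\cD\), the quantities \(|R_t|\), \(\|\nabla R_t\|\), and the Lipschitz
constant of \(\nabla R_t\) are uniformly \(O(e^{-ct})\).
\end{enumerate}
Condition (A2) implies, uniformly on \([-1,1/2]\),
\begin{equation}
  t\rho\le\Lambda_t(\rho)\le t\rho+2t\rho^2,\qquad
  f_t'(\rho)=t\bigl(1+O(|\rho|)\bigr)f_t(\rho),\qquad
  f_t''\ge\frac{t^2}{4}f_t.
  \label{eq:f}
\end{equation}
The energy \(E_t\) is admissible with \(R_t=0\). So is the normalized ML
error. Below, \(Q\) is the standard Gaussian tail function.

\begin{proposition}[Admissibility of the exact ML error]
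\label{prop:admissible}
The functions \(M\Pe(\,\cdot\,;\gamma)/Q(\sqrt{n\gamma/2})\) form an
admissible family, with a parameter \(t\in[n\gamma/4,\,n\gamma/4+1/2]\).
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:admissible}.
\end{IEEEproof}

\section{Tangent-Cone Characterization and a Power-Law Remainder}
\label{sec:cone}

Let \((M,n)\) be arbitrary with \(\rho^{\ast}<1\). Collect all achievable
upper bounds on the correlation offsets in the set
\begin{equation*}
  \Sigma=\bigl\{y\in\R^{M(M-1)}:\text{some }\cC\in\cM\text{ has }
  \rho_{m\ell}-\rho^{\ast}\le y_{m\ell}\text{ for all }m\ne\ell\bigr\}.
\end{equation*}
Its tangent cone at the origin is
\(\cT=\{y:\liminf_{r\downarrow0}\dist(y,r^{-1}\Sigma)=0\}\).

\begin{theorem}[Tangent-cone formula with a power-law remainder]
\label{thm:cone}
The set \(\cT\) is a closed semialgebraic cone, and
\[
  K^{\ast}_{M,n}=\inf_{y\in\cT}\sum_{m\ne\ell}e^{y_{m\ell}}.
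\]
Moreover, there is \(\alpha=\alpha(M,n)>0\) such that
\[
  \Pe^{\ast}(M,n;\gamma)
  =B_\gamma^{\ast}\bigl(K^{\ast}_{M,n}+O(\gamma^{-\alpha})\bigr).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cone}.
\end{IEEEproof}

The variational formula in \cite[Prop.~2]{Z} ranges over all limiting
packings and all sequences approaching them. Theorem~\ref{thm:cone} replaces
these data by one set defined by polynomial inequalities, and this is the
source of the rate. Expansion \eqref{eq:main} shows that \(\alpha=1\) is
impossible in general.

\section{Optimal Leading Coefficient in the Orthoplex-Bound Range}
\label{sec:coefficient}

\subsection{A Two-Parameter Construction}

For small \(q,q'\ge0\), choose unit vectors \(\ba_1,\ldots,\ba_d\) with mutual
correlation \(-q'\). Let \(\bm e_1,\ldots,\bm e_k\) be an orthonormal basis of
their orthogonal complement. Define
\begin{equation}
\begin{gathered}
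  \bv=-\frac{q}{1-(d-1)q'}\sum_{j=1}^d\ba_j,\qquad
  p=\|\bv\|^2=\frac{dq^2}{1-(d-1)q'},\\
  \cC(q,q')=\{\bv\pm\sqrt{1-p}\,\bm e_i:1\le i\le k\}
  \cup\{\ba_1,\ldots,\ba_d\}.
\end{gathered}
\label{eq:family}
\end{equation}
For \(d=0\), this is the cross-polytope, or biorthogonal code. For \(d=1\), it
is a pyramid over a cross-polytope, and \(q'\) plays no role. The construction
in \cite{Z} is the case \(q=q'=\log(n\gamma)/(n\gamma)\).

Suppose that the codewords of any codebook are labeled as \emph{core points}
\(\bx_{i,\sigma}\), with \(1\le i\le k\) and \(\sigma=\pm1\), and
\emph{auxiliary points} \(\ba_1,\ldots,\ba_d\). Its pairs then fall into four
classes:
\[
\begin{array}{llcc}
\text{class}&\text{members}&\text{ordered count}
 &\text{correlation in }\cC(q,q')\\ \hline
\text{cross}&\bx_{i,\sigma},\ \bx_{i',\sigma'}\ (i\ne i')&\kappa&p\\
\text{opposite}&\bx_{i,+},\ \bx_{i,-}&2k&2p-1\\
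\text{mixed}&\bx_{i,\sigma},\ \ba_j&4kd&-q\\
\text{auxiliary}&\ba_j,\ \ba_{j'}\ (j\ne j')&d(d-1)&-q'
\end{array}
\]
For an admissible family and \(q,q'=O(L/t)\), it follows that
\begin{equation}
  F_t(\cC(q,q'))=\kappa f_t(p)+4kd\,f_t(-q)+d(d-1)f_t(-q')+O(e^{-ct}).
  \label{eq:family-value}
\end{equation}
Taking \(q=q'=L/t\) and using \eqref{eq:f} gives
\begin{equation}
  \min_{\cM}F_t\le\kappa+\bigl(\kappa d+o(1)\bigr)L^2/t.
  \label{eq:upper}
\end{equation}

\subsection{A Global Converse}

\begin{theorem}[Isotropic-weight lower bound]
\label{thm:converse}
Let \(\cC\) be any \((n+k,n)\) codebook, and put
\(\varrho=\rho_{\max}(\cC)\). For every \(t>0\),
\begin{equation}
  E_t(\cC)\ge\frac{4k(k-1)}{(1+k\varrho)^2+k(k-1)/t}.
  \label{eq:converse}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

\begin{corollary}[Optimal leading coefficient]
\label{cor:K}
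For all \(2\le k\le n\), \(K^{\ast}_{n+k,n}=4k(k-1)\).
\end{corollary}
\begin{IEEEproof}
If \(E_t(\cC)\le\kappa\), then \(0\le\varrho\le(\log\kappa)/t\). Hence
\eqref{eq:converse} gives, for every \(t>0\),
\[
  \min_{\cM}E_t\ge\frac{\kappa}{(1+kt^{-1}\log\kappa)^2+k(k-1)t^{-1}}.
\]
The right side tends to \(\kappa\). Combine this with \eqref{eq:upper} for
\(F_t=E_t\) and with \eqref{eq:transfer}.
\end{IEEEproof}

The best coefficient among packing-optimal codebooks is \(4n(k-1)\)
\cite[Cor.~1 and Prop.~4]{Z}. Reoptimizing at each SNR therefore divides the
error probability by a factor tending to exactly \(n/k\).

\subsection{Localization of Near-Minimizers}

\begin{proposition}[Two-scale localization]
\label{prop:local}
Let \(t\to\infty\) along a sequence, and suppose that
\(\limsup E_t(\cC_t)\le\kappa\). Along a subsequence, the codewords can be
labeled as core and auxiliary points so that the following hold.
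\begin{enumerate}
\item[(a)] Cross correlations are \(o(1/t)\), and opposite correlations tend
to \(-1\). Every mixed or auxiliary correlation \(\rho\) satisfies
\(t\rho\to-\infty\).
\item[(b)] If in addition \(E_t(\cC_t)\le\kappa+(\kappa d+o(1))L^2/t\), then
mixed correlations equal \(-(1+o(1))L/t\), and auxiliary correlations tend to
zero.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

Part (a) says that the leading coefficient determines the limiting core. Part
(b) says that the next term determines the rest of the limiting packing, which
must be \(\cC(0,0)\).

\section{Exactly Optimal Codebooks at High SNR}
\label{sec:exact}

\subsection{Minimizers of Admissible Objectives}

Define \(\omega=\omega(t)>0\) and \(\omega'=\omega'(t)\) by
\begin{equation}
  \omega e^{\omega}=\frac{t}{2(k-1)},\qquad
  \omega'=2\omega-\log\frac{k}{k-1}.
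  \label{eq:omega}
\end{equation}
Then \(\omega\sim L\), \(e^{-\omega}=2(k-1)\omega/t\), and
\(e^{-\omega'}=\kappa\omega^2/t^2\).

\begin{theorem}[Exact minimizers]
\label{thm:general}
Fix \(2\le k\le n\) and an admissible family \(F_t\). For all sufficiently
large \(t\), the minimizer of \(F_t\) on \(\cM\) is unique up to congruence
and has the form \(\cC(q_t,q_t')\). As \(t\to\infty\),
\begin{equation}
  tq_t=\omega+o(1)\quad(\text{if }d\ge1),\qquad
  tq_t'=\omega'+o(1)\quad(\text{if }d\ge2),
  \label{eq:parameters}
\end{equation}
and
\begin{equation}
  \min_{\cM}F_t=\kappa\left[1+\frac{d(\omega^2+2\omega)}{t}\right]
  +O(L^4/t^2).
  \label{eq:value}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

\subsection{Application to the Exact ML Error}

\begin{theorem}[Exactly ML-optimal codebooks]
\label{thm:ml}
Fix \(2\le k\le n\). There is \(\gamma_0=\gamma_0(n,k)\) such that, for every
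\(\gamma\ge\gamma_0\), the \((n+k,n)\) codebook minimizing
\(\Pe(\,\cdot\,;\gamma)\) is unique up to congruence and has the form
\eqref{eq:family}. Its parameters satisfy \eqref{eq:parameters} with
\(t=n\gamma/4\), and its error probability satisfies \eqref{eq:main}. In
particular, the biorthogonal code is the unique optimal \((2n,n)\) codebook
for \(\gamma\ge\gamma_0(n,n)\).
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{thm:general} to the family of
Proposition~\ref{prop:admissible}. Replacing its parameter \(t\) by
\(n\gamma/4=t+O(1)\) changes each side of \eqref{eq:parameters} by \(o(1)\)
and the right side of \eqref{eq:value} by \(O(L^2/t^2)\). Multiplying
\eqref{eq:value} by the standard tail expansion
\[
  \frac1M Q\bigl(\sqrt{n\gamma/2}\bigr)
  =B_\gamma^{\ast}\left[1-\frac{2}{n\gamma}+O(\gamma^{-2})\right]
\]
gives \eqref{eq:main}.
\end{IEEEproof}

For \(d\ge2\), the optimal codebook has \(q'/q\to2\), so the second parameter
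is necessary. For \(d\ge1\), the optimal normalized error exceeds \(\kappa\)
by a quantity of order \(\gamma^{-1}\log^2\gamma\). By
\eqref{eq:family-value}, the corresponding excess for the construction in
\cite{Z} has order \(\gamma^{-1/4}\). Table~\ref{tab:status} summarizes the
comparison.

\begin{table}[!ht]
\caption{Results on the SNR-wise optimal ML error.}
\label{tab:status}
\centering
\small
\begin{tabular}{@{}lll@{}}
\hline
Quantity & In \cite{Z} & Here\\
\hline
Remainder, general \((M,n)\) & \(o(1)\) & \(O(\gamma^{-\alpha})\)\\
\(K^{\ast}_{n+k,n}\), \(3\le k\le n-1\) & \(\le4k(k-1)\) & \(=4k(k-1)\)\\
Remainder, \(2\le k<n\) & \(o(1)\)
  & explicit up to \(O(\gamma^{-2}\log^4\gamma)\)\\
Exact minimizer, \(2\le k\le n\) & not identified
  & \(\cC(q,q')\), unique for \(\gamma\ge\gamma_0\)\\
\hline
\end{tabular}
\end{table}

\subsection{Application to the Riesz Energy}

\begin{corollary}[Riesz minimizers for large exponents]
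\label{cor:riesz}
Fix \(2\le k\le n\). For all sufficiently large \(s\), the configuration of
\(n+k\) points on \(\Sph^{n-1}\) minimizing
\(\sum_{m\ne\ell}\|\bc_m-\bc_\ell\|^{-s}\) is unique up to congruence and has
the form \eqref{eq:family}. With \(t=s/2\), its parameters satisfy
\eqref{eq:parameters}, and its energy is \(2^{-s/2}\) times the right side of
\eqref{eq:value}. For five points on \(\Sph^2\), it is a square pyramid.
\end{corollary}
\begin{IEEEproof}
The energy multiplied by \(2^{s/2}\) is
\(\sum_{m\ne\ell}(1-\rho_{m\ell})^{-t}\). This family is admissible, with
\(\Lambda_t(\rho)=-t\log(1-\rho)\) and \(R_t=0\).
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

For \(n+2\le M\le2n\), the ML-optimal spherical code at high SNR is the
codebook \eqref{eq:family}, and the optimal leading coefficient is
\(4(M-n)(M-n-1)\). For general \((M,n)\), the normalized optimal error
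approaches its limit at a power-law rate.

Three questions remain. We have no explicit bound on \(\gamma_0(n,k)\). Our
argument does not decide whether the biorthogonal code is optimal at every
SNR. Finally, Corollary~\ref{cor:riesz} leaves the five-point problem open on
a bounded interval of exponents. Some threshold in that corollary is
unavoidable, because the triangular bipyramid is optimal below the transition
\cite{Schwartz}.

\appendices

\section{Proof of the Tangent-Cone Characterization}
\label{app:cone}

We use two standard facts \cite[Ch.~2]{BCR}. A set defined from semialgebraic
sets by a first-order formula is semialgebraic. A bounded semialgebraic
function of \(r\in(0,1)\) has a limit as \(r\downarrow0\), and it differs from
that limit by \(O(r^\beta)\) for some \(\beta>0\).

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cone}]
Norms and distances in this proof refer to the maximum norm. Both \(\Sigma\)
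and \(\cT\) are closed and semialgebraic, contain the origin, and are stable
under increasing any coordinate. The set \(\cT\) is a cone. Put
\[
  \eps(r)=\sup_{y\in r^{-1}\Sigma,\ \|y\|\le1}\dist(y,\cT)
  +\sup_{y\in\cT,\ \|y\|\le1}\dist(y,r^{-1}\Sigma).
\]
The first supremum tends to zero as \(r\downarrow0\), since every cluster point
of the vectors involved lies in \(\cT\). For fixed \(y\in\cT\), the bounded
semialgebraic function \(r\mapsto\dist(y,r^{-1}\Sigma)\) has lower limit zero
and hence limit zero. These functions are \(1\)-Lipschitz in \(y\), so the
second supremum also tends to zero. Since \(\eps\) is semialgebraic,
\(\eps(r)=O(r^\beta)\) for some \(\beta>0\).

Put \(t=n\gamma/4\), \(L=\log t\), \(N=M(M-1)\), and
\(S(y)=\sum_{m\ne\ell}e^{y_{m\ell}}\). Then \(V_\gamma=\inf_{t\Sigma}S\). Both
this infimum and \(K:=\inf_{\cT}S\) are at most \(S(0)=N\).

Let \(t\ge N\), and let \(y\) belong to one of the sets \(t\Sigma\) and
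\(\cT\), with \(S(y)\le N\). Raising all coordinates below \(-L\) to \(-L\)
gives a point \(\tilde y\) of the same set, with \(\|\tilde y\|\le L\) and
\(S(\tilde y)\le S(y)+N/t\). Apply the definition of \(\eps(L/t)\) to
\(\tilde y/L\). It gives a point \(y'\) of the other set with
\(\|y'-\tilde y\|\le L\eps(L/t)\). Therefore
\[
  S(y')\le e^{L\eps(L/t)}\bigl(S(y)+N/t\bigr).
\]
Taking infima in both directions yields
\(|V_\gamma-K|=O(t^{-1}+L^{1+\beta}t^{-\beta})\). By \eqref{eq:transfer}, the
theorem holds with any \(0<\alpha<\min\{1,\beta\}\).
\end{IEEEproof}

\section{Proofs of the Converse and the Localization}
\label{app:converse}

\subsection{Isotropic Weights}

The following lemma applies the normalization of \cite{Lewis} to the linear
relations among the codewords. We include its short proof.

\begin{lemma}[Lewis weights]
\label{lem:lewis}
For every \((n+k,n)\) codebook, there are weights \(w_m\in[0,1]\) and unit
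vectors \(\bu_m\in\R^k\) such that
\begin{equation}
  \sum_m w_m\bu_m\bu_m^\T=\bI_k,\qquad
  \sum_m w_m=k,\qquad
  \sum_m w_m\bc_m\bu_m^\T=0.
  \label{eq:lewis}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The codewords satisfy \(k\) independent linear relations. Hence there are
vectors \(\bz_m\) spanning \(\R^k\) with \(\sum_m\bc_m\bz_m^\T=0\). Maximize
\(\det\mathbf T\) over the compact set of \(k\times k\) matrices with
\(\sum_m\|\mathbf T\bz_m\|=k\), and replace \(\bz_m\) by \(\mathbf T\bz_m\).
The scale-invariant function
\(\log\det\mathbf T-k\log\sum_m\|\mathbf T\bz_m\|\) is now smooth near
\(\bI_k\) and maximal there. Its gradient vanishes, so
\(\sum_{\bz_m\ne0}\bz_m\bz_m^\T/\|\bz_m\|=\bI_k\). Write \(\bz_m=w_m\bu_m\)
with \(w_m=\|\bz_m\|\), choosing \(\bu_m\) arbitrarily if \(w_m=0\). The first
identity in \eqref{eq:lewis} implies \(w_m\le1\).
\end{IEEEproof}

Put \(\tau_{m\ell}=\bu_m^\T\bu_\ell\) and \(\bm\mu=\sum_m w_m\bc_m\). By
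\eqref{eq:lewis}, for every \(m\),
\begin{equation}
  \sum_{\ell=1}^M w_\ell\tau_{m\ell}^2=1,\qquad
  \sum_{\ell=1}^M w_\ell\tau_{m\ell}\rho_{m\ell}=0.
  \label{eq:rows}
\end{equation}
For \(y\in\R\) and \(\tau\le1\), define
\begin{equation}
\begin{aligned}
  D(y,\tau)&=e^y-(1-\tau)y-(1-\tau^2)\\
  &=(e^{y/2}-1+\tau)^2+2(1-\tau)(e^{y/2}-1-y/2)\ \ge0.
\end{aligned}
\label{eq:D}
\end{equation}

\begin{lemma}[Weighted energy identity and weight bound]
\label{lem:identity}
With \(\varrho=\rho_{\max}(\cC)\),
\begin{gather}
  \sum_{m\ne\ell}w_mw_\ell e^{t\rho_{m\ell}}
  =k(k-1)+t\|\bm\mu\|^2
  +\sum_{m\ne\ell}w_mw_\ell D(t\rho_{m\ell},\tau_{m\ell}),
  \label{eq:identity}\\
  2\max_m w_m\le1+k\varrho+\|\bm\mu\|.
  \label{eq:weight}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Since \(\tau_{mm}=1\), adding the diagonal terms does not change the next two
sums. Thus \eqref{eq:rows} gives
\[
  \sum_{m\ne\ell}w_mw_\ell(1-\tau_{m\ell})\rho_{m\ell}=\|\bm\mu\|^2,
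  \qquad
  \sum_{m\ne\ell}w_mw_\ell(1-\tau_{m\ell}^2)=k^2-k.
\]
This proves \eqref{eq:identity}.

Recall that \(0\le\varrho\le1\). For \(\rho\in[-1,\varrho]\), we have
\(\rho^2\le\varrho-(1-\varrho)\rho\). Also,
\(\sum_{\ell\ne m}w_\ell\rho_{m\ell}=\bc_m^\T\bm\mu-w_m\). Hence
\[
  \sum_{\ell\ne m}w_\ell\rho_{m\ell}^2\le k\varrho+w_m+\|\bm\mu\|.
\]
Using \eqref{eq:rows} once more,
\[
  4w_m\le\sum_{\ell=1}^M w_\ell(\tau_{m\ell}+\rho_{m\ell})^2
  =1+w_m+\sum_{\ell\ne m}w_\ell\rho_{m\ell}^2
  \le1+2w_m+k\varrho+\|\bm\mu\|.
\]
This proves \eqref{eq:weight}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Lemma~\ref{lem:identity} gives
\[
  (1+k\varrho+\|\bm\mu\|)^2E_t(\cC)\ge4\bigl(k(k-1)+t\|\bm\mu\|^2\bigr).
\]
By the Cauchy--Schwarz inequality,
\[
  (1+k\varrho+\|\bm\mu\|)^2
  \le\bigl(k(k-1)+t\|\bm\mu\|^2\bigr)
  \left(\frac{(1+k\varrho)^2}{k(k-1)}+\frac1t\right).
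\]
Together these give \eqref{eq:converse}.
\end{IEEEproof}

\subsection{Localization at the Leading Scale}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:local}(a)]
Since \(E_t(\cC_t)\) is bounded, \(\varrho\to0\). Since \(w_m\le1\),
\eqref{eq:identity} gives \(\bm\mu\to0\). Pass to a subsequence along which
\(w_m\), \(\bu_m\), \(\bc_m\), and \(z_{m\ell}=e^{t\rho_{m\ell}}\) converge,
and denote limits by bars. By \eqref{eq:weight}, \(\bar w_m\le1/2\). Therefore
\begin{equation}
  k(k-1)\ge\frac14\sum_{m\ne\ell}\bar z_{m\ell}
  \ge\sum_{m\ne\ell}\bar w_m\bar w_\ell\bar z_{m\ell}\ge k(k-1),
  \label{eq:chain}
\end{equation}
where the last step uses \eqref{eq:identity}. Equality holds throughout, and
the last sum in \eqref{eq:identity} tends to zero.

Let \(J=\{m:\bar w_m>0\}\). For distinct \(m,\ell\in J\), we have
\(D(t\rho_{m\ell},\tau_{m\ell})\to0\). By \eqref{eq:D}, either
\(\bar\tau_{m\ell}=1\), or else \(t\rho_{m\ell}\to0\) and
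\(\bar\tau_{m\ell}=0\). Thus any two of the vectors \(\bar\bu_m\), \(m\in J\),
are equal or orthogonal. By the first identity in \eqref{eq:lewis}, they form
exactly \(k\) classes of equal vectors, each of total weight one.

If \(m\) and \(\ell\) lie in different classes, then \(\bar z_{m\ell}=1\), and
equality in \eqref{eq:chain} forces \(\bar w_m=\bar w_\ell=1/2\). Since
\(k\ge2\), every class therefore has exactly two members. By the third
identity in \eqref{eq:lewis}, their limiting codewords are antipodal. Label
the members of class \(i\) as \(\bx_{i,\pm}\) and the remaining \(d\)
codewords as \(\ba_j\). The \(\kappa\) cross pairs exhaust the sum
\(\sum_{m\ne\ell}\bar z_{m\ell}=\kappa\). Hence \(t\rho\to-\infty\) for every
other pair.
\end{IEEEproof}

\subsection{Localization at the Second Scale}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:local}(b)]
We may assume \(d\ge1\). In this proof, \(m\) and \(\ell\) index core points.
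Put \(q_{mj}=-\bc_m^\T\ba_j\) and \(\bq_m=(q_{mj})_j\). By part (a), for large
\(t\) we have \(1/t\le q_{mj}\le1\), and the auxiliary points have pairwise
negative correlations.

\emph{Step 1: Projection along the auxiliary points.}
The \(\ba_j\) are linearly independent. Indeed, a linear relation can be
written as \(\sum_j\lambda_j^+\ba_j=\sum_j\lambda_j^-\ba_j=:\bz\), with
nonnegative coefficients of disjoint supports. Pairing the two expressions
gives \(\|\bz\|^2\le0\). Pairing \(\bz=0\) with a core point then gives
\(\lambda^+=\lambda^-=0\).

Their Gram matrix is \(\bA=\bI-\bN\), where \(\bN\) is symmetric and entrywise
nonnegative. The spectral radius of such a matrix is its largest eigenvalue,
which is less than one because \(\bA\) is positive definite. Hence
\(\bA^{-1}=\sum_{r\ge0}\bN^r\ge\bI+\bN\) entrywise.

Let \(\cU\) be the span of the \(\ba_j\), and let \(\by_m\) be the projection
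of \(\bc_m\) onto the \(k\)-dimensional space \(\cU^\perp\). Then
\begin{equation}
  \rho_{m\ell}=\by_m^\T\by_\ell+h_{m\ell},\qquad
  h_{m\ell}:=\bq_m^\T\bA^{-1}\bq_\ell\ge\bq_m^\T(\bI+\bN)\bq_\ell>0.
  \label{eq:h}
\end{equation}
Since \(\bq_m\le t\bq_\ell\) entrywise, we also have
\begin{equation}
  h_{mm}\le t\,h_{m\ell}.
  \label{eq:hdiag}
\end{equation}
For opposite pairs, \(\by_m^\T\by_\ell\le\rho_{m\ell}\to-1\). So
\(\|\by_m\|\to1\), and the unit vectors \(\hat\by_m=\by_m/\|\by_m\|\) of an
opposite pair are asymptotically antipodal. Put
\(\hat\rho_{m\ell}=\hat\by_m^\T\hat\by_\ell\). By part (a) and \eqref{eq:h},
there is \(\eps\) with \(0\le\eps=o(1/t)\) such that
\(\hat\rho_{m\ell}\le\eps\) for all cross pairs.

\emph{Step 2: Rigidity of the projected core.}
Write \(\hat\by_{i,\sigma}=\bm\nu_i+\sigma\bm s_i\), where
\(\bm\nu_i\perp\bm s_i\). Then \(\nu:=\max_i\|\bm\nu_i\|\to0\) and
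\(\|\bm s_i\|\to1\). For \(i\ne i'\) and all signs,
\[
  \bm\nu_i^\T\bm\nu_{i'}+\sigma\bm s_i^\T\bm\nu_{i'}
  +\sigma'\bm\nu_i^\T\bm s_{i'}+\sigma\sigma'\bm s_i^\T\bm s_{i'}\le\eps.
\]
Averaging these inequalities two at a time shows that
\(|\bm\nu_i^\T\bm s_{i'}|\) and \(|\bm s_i^\T\bm s_{i'}|\) are at most
\(\eps+\nu^2\). Thus the Gram matrix of the \(\bm s_i\) tends to \(\bI_k\),
and these vectors form a basis of \(\cU^\perp\). Expanding \(\bm\nu_i\) in
this basis gives \(\nu\le C(\eps+\nu^2)\), so \(\nu=O(\eps)\). Consequently,
\begin{equation}
  \hat\rho_{m\ell}=O(\eps)\ \text{ for cross pairs},\qquad
  \sum_{\text{cross}}\hat\rho_{m\ell}
  =4\sum_{i\ne i'}\bm\nu_i^\T\bm\nu_{i'}=O(\eps^2).
  \label{eq:rigid}
\end{equation}

\emph{Step 3: Comparison with the assumed energy bound.}
Since \(\|\by_m\|^2=1-h_{mm}\), \eqref{eq:hdiag} gives
\[
  0\le1-\|\by_m\|\|\by_\ell\|\le h_{mm}+h_{\ell\ell}\le2t\,h_{m\ell}.
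\]
Together with \eqref{eq:h}, \eqref{eq:rigid}, and \(t\eps\to0\), this shows
that \(\rho_{m\ell}=\hat\rho_{m\ell}+(1+o(1))h_{m\ell}\) for cross pairs. Apply
\(e^y\ge1+y\) to those pairs, and discard the opposite and auxiliary pairs.
Because \(t\eps^2=o(1/t)\), the hypothesis of (b) yields
\begin{equation}
  (1-o(1))\,t\sum_{\text{cross}}h_{m\ell}+2\sum_{m,j}e^{-tq_{mj}}
  \le\bigl(\kappa d+o(1)\bigr)L^2/t.
  \label{eq:budget}
\end{equation}
In particular, \(e^{-tq_{mj}}=O(L^2/t)\), so \(q_{mj}\ge(1-o(1))L/t\). On the
other hand, \eqref{eq:h} and \eqref{eq:budget} give
\[
  \sum_{\text{cross}}\Bigl(\sum_jq_{mj}q_{\ell j}+\bq_m^\T\bN\bq_\ell\Bigr)
  \le\bigl(\kappa d+o(1)\bigr)L^2/t^2.
\]
Each of the \(\kappa d\) products \(q_{mj}q_{\ell j}\) is at least
\((1-o(1))L^2/t^2\). Hence every \(q_{mj}\) equals \((1+o(1))L/t\), and
\(\bN\to0\).
\end{IEEEproof}

\section{Admissibility of the Exact ML Error}
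\label{app:admissible}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:admissible}]
Put \(t_0=n\gamma/4\ge1\), \(\bx_m=\sqrt{n\gamma}\,\bc_m\), and
\[
  I_S=\int\min_{m\in S}\varphi(\by-\bx_m)\dd\by,
  \qquad \emptyset\ne S\subseteq\{1,\ldots,M\}.
\]
Inclusion--exclusion for the maximum in \eqref{eq:Pe} gives
\[
  M\Pe(\cC;\gamma)=\sum_{|S|\ge2}(-1)^{|S|}I_S,\qquad
  I_{\{m,\ell\}}=2Q\bigl(\sqrt{2t_0(1-\rho_{m\ell})}\bigr).
\]
This is the decomposition in (A2), with
\[
  f_t(\rho)=\frac{Q(\sqrt{2t_0(1-\rho)})}{Q(\sqrt{2t_0})},\qquad
  R_t=\frac{1}{Q(\sqrt{2t_0})}\sum_{|S|\ge3}(-1)^{|S|}I_S.
\]

\emph{The pair terms.}
We have \(Q(\sqrt{2u})=e^{-u}J(u)/(2\sqrt\pi)\), where
\(J(u)=\int_0^\infty(u+v)^{-1/2}e^{-v}\dd v\). Differentiation under the
integral and the Cauchy--Schwarz inequality give
\[
  0\le-\frac{J'}{J}\le\frac1{2u},\qquad
  0\le(\log J)''\le\frac{J''}{J}\le\frac{3}{4u^2}.
\]
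Hence \(\Lambda_t(\rho)=t_0\rho+\log J(t_0(1-\rho))-\log J(t_0)\) is convex on
\([-1,1)\). It satisfies \(\Lambda_t'\ge t_0\), and \(\Lambda_t''\le3\) on
\([-1,1/2]\). Define \(t=\Lambda_t'(0)\in[t_0,t_0+1/2]\). Then (A2) holds.

By convexity and continuity, \(f_t(\rho)\ge e^{t\rho}\) on \([-1,1]\). A sum of
nonnegative numbers minus their maximum is at least the minimum of any two of
them. So \eqref{eq:Pe} gives \(M\Pe\ge I_{\{m,\ell\}}\) for every pair, and
(A1) follows.

\emph{The higher intersections.}
Let \(\cC\in\cD\) and \(|S|\ge3\). For \(m\in S\), define the polyhedron
\[
  P_m=\{\bz:\bz^\T\bm n_\ell\ge r_\ell\text{ for all }\ell\in S\setminus\{m\}\},
  \quad
  \bm n_\ell=\frac{\bx_\ell-\bx_m}{\|\bx_\ell-\bx_m\|},\quad
  r_\ell=\frac{\|\bx_\ell-\bx_m\|}{2}.
\]
Thus \(\bz\in P_m\) exactly when \(\bx_m\) is farthest from \(\bx_m+\bz\) among
the centers indexed by \(S\). The integrand of \(I_S\) is differentiable in the
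centers for almost every \(\by\), and it is locally Lipschitz in them with an
integrable constant. Dominated convergence gives
\begin{equation}
  I_S=\sum_{m\in S}\int_{P_m}\varphi(\bz)\dd\bz,\qquad
  \nabla_{\bx_m}I_S=\int_{P_m}\bz\,\varphi(\bz)\dd\bz.
  \label{eq:gradient}
\end{equation}
The mean squared distance from any point to three centers is at least one
ninth of the sum of their three squared mutual distances. Therefore
\(\|\bz\|^2\ge\frac13\cdot\frac95n\gamma=\frac{12}5t_0\) on \(P_m\), and so
\begin{equation}
  \varphi(\bz)\le e^{-11t_0/10}\,e^{-\|\bz\|^2/24}\qquad(\bz\in P_m).
  \label{eq:tail}
\end{equation}
Both expressions in \eqref{eq:gradient} are thus \(O(e^{-11t_0/10})\).

Now move each center by at most \(\delta\), so that the new tuple also lies in
\(\sqrt{n\gamma}\,\cD\). Each \(\bm n_\ell\) and \(r_\ell\) changes by
\(O(\delta)\). A point in the symmetric difference of the old and new
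polyhedra satisfies \eqref{eq:tail}. It also satisfies
\(|\bz^\T\bm n_\ell-r_\ell|\le C\delta(1+\|\bz\|)\) for some \(\ell\). For each
integer \(j\ge1\), the set of such points with \(j-1\le\|\bz\|<j\) has volume
\(O(\delta j^n)\). Hence the gradient in \eqref{eq:gradient} changes by at most
\[
  C\delta e^{-11t_0/10}\sum_{j\ge1}j^{n+1}e^{-(j-1)^2/24}
  =O(\delta e^{-11t_0/10}).
\]
Passing from \(\bx_m\) to \(\bc_m\) costs a factor of at most \(n\gamma\), and
\(Q(\sqrt{2t_0})\ge ct_0^{-1/2}e^{-t_0}\). All three quantities in (A3) are
therefore \(O(t_0^{3/2}e^{-t_0/10})\).
\end{IEEEproof}

\section{Proof of Exact Optimality}
\label{app:exact}

This appendix proves Theorem~\ref{thm:general}. Coordinate blocks that are
empty when \(d\le1\) are simply omitted.

\subsection{Correlation Coordinates}

For a codebook labeled by core and auxiliary points, write
\(\bx_{i,\sigma}=\bv_i+\sigma\bg_i\). The core points have unit norm exactly
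when \(\bv_i^\T\bg_i=0\) and \(\|\bg_i\|^2=1-p_i\), where
\(p_i=\|\bv_i\|^2\). Let \(\theta=(\xi,\eta,\zeta)\) consist of the following
numbers:
\begin{align*}
  \xi&:\quad \bg_i^\T\bg_{i'}\ \ (i<i')\quad\text{and}\quad
       \bv_i^\T\bg_{i'}\ \ (i\ne i'),\\
  \eta&:\quad \eta_{i\sigma j}=\bx_{i,\sigma}^\T\ba_j,\\
  \zeta&:\quad \zeta_{jj'}=\ba_j^\T\ba_{j'}\ \ (j<j').
\end{align*}
Let \(\bH\) be the Gram matrix of the \(n\) vectors
\(\bg_1,\ldots,\bg_k,\ba_1,\ldots,\ba_d\). Let \(\bb_i\in\R^n\) list the inner
products of \(\bv_i\) with these vectors. We have
\[
  \bv_i^\T\ba_j=\tfrac12(\eta_{i+j}+\eta_{i-j}),\qquad
  \bg_i^\T\ba_j=\tfrac12(\eta_{i+j}-\eta_{i-j}),
\]
where the middle subscript is the sign \(\sigma\). So \(\bb_i\) is linear in
\((\xi,\eta)\), and the off-diagonal entries of \(\bH\) are linear in
\(\theta\). The diagonal of \(\bH\) is \((1-p_1,\ldots,1-p_k,1,\ldots,1)\).
Whenever \(\bH\) is invertible,
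\begin{equation}
  p_i=\bb_i^\T\bH^{-1}\bb_i,\qquad
  \psi_{ii'}:=\bv_i^\T\bv_{i'}=\bb_i^\T\bH^{-1}\bb_{i'}.
  \label{eq:psi}
\end{equation}

At \(\theta=0\), all \(\bb_i\) vanish. By the implicit function theorem, the
first equations in \eqref{eq:psi} have a unique small solution
\((p_i(\theta))_i\) near \(\theta=0\). It is analytic, and
\(p_i=O(\|\theta\|^2)\). Given a small \(\theta\), take the columns of
\(\bH^{1/2}\) as the vectors \(\bg_i\) and \(\ba_j\), and put
\(\bv_i=\bH^{-1/2}\bb_i\). This defines a codebook \(\cC[\theta]\in\cM\) that
is analytic in \(\theta\) and has coordinates \(\theta\). By uniqueness of the
\(p_i\), every labeled codebook whose Gram matrix is close to that of
\(\cC(0,0)\) is an orthogonal image of \(\cC[\theta]\), where \(\theta\) is its
own coordinate vector.

The cross correlations are
\begin{equation}
  \bx_{i,\sigma}^\T\bx_{i',\sigma'}
  =\psi_{ii'}(\theta)+\sigma\,\bv_{i'}^\T\bg_i+\sigma'\,\bv_i^\T\bg_{i'}
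  +\sigma\sigma'\,\bg_i^\T\bg_{i'},
  \label{eq:cross}
\end{equation}
and the last three inner products are coordinates of \(\xi\). On a fixed small
ball around \(\theta=0\), write
\begin{equation*}
\begin{gathered}
  F_t(\cC[\theta])=\Phi_t(\theta)+\widetilde R_t(\theta),\\
  \Phi_t=\sum_{\text{cross}}f_t(\rho_{m\ell})
  +2\sum_{i,\sigma,j}f_t(\eta_{i\sigma j})+2\sum_{j<j'}f_t(\zeta_{jj'}).
\end{gathered}
\end{equation*}
Here \(\widetilde R_t\) comprises \(R_t\) and the opposite pairs. Opposite
correlations are below \(-1/2\) on this ball, and there \(f_t\), \(f_t'\), and
\(f_t''\) are \(O(t^2e^{-t/4})\). By (A3), the function \(\widetilde R_t\), its
gradient, and the Lipschitz constant of its gradient are all \(O(e^{-ct})\).

\subsection{Location of the Global Minimizers}

Minimizers exist by compactness and lower semicontinuity. Take any sequence
\(t\to\infty\) and any minimizers \(\cC_t\). By \eqref{eq:upper} and (A1),
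\(\rho_{\max}(\cC_t)=O(1/t)\). Conditions (A2) and (A3) then give
\[
  E_t(\cC_t)\le F_t(\cC_t)+O(e^{-ct})\le\kappa+(\kappa d+o(1))L^2/t.
\]
Pass to the subsequence and labeling of Proposition~\ref{prop:local}. The Gram
matrices tend to that of \(\cC(0,0)\), so the coordinates above apply. By
\eqref{eq:cross}, each coordinate of \(\xi\) is a signed average of four cross
correlations. Hence
\[
  \xi=o(1/t),\qquad \eta_{i\sigma j}=-(1+o(1))L/t,\qquad \zeta=o(1).
\]
It follows that \(\bH^{-1}\bb_i=-(L/t)\bigl((\bm0_k,\bm1_d)+o(1)\bigr)\) for
every \(i\). Any partial derivative of \(\psi_{ii'}\) has the form
\begin{equation}
  \partial\psi_{ii'}
  =(\partial\bb_i)^\T\bH^{-1}\bb_{i'}+(\partial\bb_{i'})^\T\bH^{-1}\bb_i
  -(\bH^{-1}\bb_i)^\T(\partial\bH)(\bH^{-1}\bb_{i'}).
  \label{eq:dpsi}
\end{equation}
At a minimizer, \(\nabla\Phi_t=O(e^{-ct})\). Also, \(f_t'=(1+o(1))t\) at every
cross correlation.

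First differentiate in \(\eta_{i\sigma j}\). By \eqref{eq:dpsi}, the
\(8(k-1)\) ordered cross pairs containing \(\bx_{i,+}\) or \(\bx_{i,-}\) have
correlation derivative \(-(1+o(1))L/(2t)\). The other cross pairs have
derivative \(O(L^2/t^2)\). Stationarity gives
\[
  f_t'(\eta_{i\sigma j})=(1+o(1))\,2(k-1)L.
\]
Next differentiate in \(\zeta_{jj'}\). The \(\bb_i\) do not change. The matrix
\(\partial\bH\) has two unit entries in the auxiliary block and is \(o(1)\)
elsewhere. Every cross correlation therefore has derivative
\(-(2+o(1))L^2/t^2\), and stationarity gives
\[
  f_t'(\zeta_{jj'})=(1+o(1))\,\kappa L^2/t.
\]
By \eqref{eq:f} and the identities following \eqref{eq:omega}, these equations
say that \(\Lambda_t(\eta_{i\sigma j})=-\omega+o(1)\) and
\(\Lambda_t(\zeta_{jj'})=-\omega'+o(1)\). Since \(\zeta=o(1)\), \eqref{eq:f}
first gives \(\zeta=O(L/t)\), and then
\begin{equation}
  t\xi=o(1),\qquad t\eta_{i\sigma j}=-\omega+o(1),\qquad
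  t\zeta_{jj'}=-\omega'+o(1).
  \label{eq:located}
\end{equation}

Define the convex box
\[
  \Theta_t=\bigl\{\theta:\ \|t\xi\|_\infty\le1,\
  \|t\eta+\omega\bm1\|_\infty\le1,\
  \|t\zeta+\omega'\bm1\|_\infty\le1\bigr\}.
\]
Every sequence of minimizers has a subsequence satisfying \eqref{eq:located}.
Hence, for all sufficiently large \(t\), \emph{every} global minimizer is
congruent to \(\cC[\theta]\) for some \(\theta\in\Theta_t\).

\subsection{Strict Convexity and Symmetry}

On \(\Theta_t\), we have \(\theta=O(L/t)\) and \(\psi_{ii'}=O(L^2/t^2)\), so
cross correlations are \(O(1/t)\). By \eqref{eq:f}, \(f_t''\ge ct^2\) and
\(0<f_t'\le Ct\) at these correlations. Likewise,
\[
  f_t''(\eta_{i\sigma j})\ge ct^2e^{-\omega}\ge c\,tL,\qquad
  f_t''(\zeta_{jj'})\ge ct^2e^{-\omega'}\ge cL^2.
\]
Let dots denote derivatives along a straight line in \(\Theta_t\). Then
\[
  \ddot\Phi_t=\sum_{\text{cross}}
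  \bigl(f_t''\dot\rho_{m\ell}^{\,2}+f_t'\ddot\rho_{m\ell}\bigr)
  +2\sum_{i,\sigma,j}f_t''\dot\eta_{i\sigma j}^{\,2}
  +2\sum_{j<j'}f_t''\dot\zeta_{jj'}^{\,2}.
\]
The four sign patterns \(1,\sigma,\sigma',\sigma\sigma'\) in \eqref{eq:cross}
are orthogonal. Hence
\(\sum_{\text{cross}}\dot\rho_{m\ell}^{\,2}\ge8\|\dot\xi\|^2\).

For a cross pair, \(\ddot\rho_{m\ell}=\ddot\psi_{ii'}\). By \eqref{eq:psi},
\(\psi_{ii'}\) is a quadratic form in \((\xi,\eta)\) whose coefficients are
analytic in \(\theta\) and independent of \(t\). Put
\(\beta=\|(\dot\xi,\dot\eta)\|\). Since \((\xi,\eta)=O(L/t)\),
\[
  |\ddot\psi_{ii'}|
  \le C\Bigl(\beta^2+\frac Lt\beta\|\dot\theta\|
  +\frac{L^2}{t^2}\|\dot\theta\|^2\Bigr)
  \le C'\Bigl(\|\dot\xi\|^2+\|\dot\eta\|^2
  +\frac{L^2}{t^2}\|\dot\zeta\|^2\Bigr).
\]
Combining these bounds gives, for large \(t\),
\[
  \ddot\Phi_t\ge(ct^2-Ct)\|\dot\xi\|^2+(ctL-Ct)\|\dot\eta\|^2
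  +\Bigl(cL^2-\frac{CL^2}{t}\Bigr)\|\dot\zeta\|^2\ge\|\dot\theta\|^2.
\]
The gradient of \(\widetilde R_t\) has Lipschitz constant \(o(1)\). Therefore
\(\theta\mapsto F_t(\cC[\theta])\) is strictly convex on \(\Theta_t\) and has a
unique minimizer \(\theta_t\) there. By the preceding subsection,
\(\cC[\theta_t]\) is the only global minimizer up to congruence.

Consider the relabelings that permute the indices \(i\), exchange
\(\bx_{i,+}\) with \(\bx_{i,-}\), or permute the auxiliary points. They permute
the coordinates within each of \(\xi\), \(\eta\), and \(\zeta\), with sign
changes only in \(\xi\). They preserve \(\Theta_t\) and the objective, so they
fix \(\theta_t\). Exchanging \(\bx_{i,+}\) with \(\bx_{i,-}\) reverses
\(\bg_i\), which forces \(\xi=0\). By transitivity, all coordinates of \(\eta\)
have a common value \(-q_t\), and all coordinates of \(\zeta\) have a common
value \(-q_t'\). These are the coordinates of \(\cC(q_t,q_t')\). Finally,
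\eqref{eq:located} holds along a subsequence of every sequence, which proves
\eqref{eq:parameters}.

\subsection{The Minimum Value}

Suppose that \(u=tq\) and \(tq'\) are within one of \(\omega\) and \(\omega'\),
respectively. By \eqref{eq:f} and \eqref{eq:family},
\[
  f_t(p)=1+\frac{du^2}{t}+O\Bigl(\frac{L^4}{t^2}\Bigr),\quad
  f_t(-q)=e^{-u}+O\Bigl(\frac{L^3}{t^2}\Bigr),\quad
  f_t(-q')=O\Bigl(\frac{L^2}{t^2}\Bigr).
\]
Thus \eqref{eq:family-value} becomes, uniformly in this range,
\[
  F_t(\cC(q,q'))=\kappa+4kd\left[\frac{(k-1)u^2}{t}+e^{-u}\right]+O(L^4/t^2).
\]
The bracket is convex in \(u\) and stationary at \(u=\omega\), where it equals
\((k-1)(\omega^2+2\omega)/t\). Evaluation at \((q_t,q_t')\) gives the lower
bound in \eqref{eq:value}, and evaluation at \((\omega/t,\omega'/t)\) gives the
upper bound. This completes the proof of Theorem~\ref{thm:general}.
\hfill\(\blacksquare\)

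\end{document}
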